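\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\euc}{\mathbb{E}}
\newcommand{\catzero}{\mbox{\normalfont\scshape cat($0$)}}
\newcommand{\catk}{\mbox{\normalfont\scshape cat($K$)}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[CAPTURE AND ESCAPE IN SIMPLE PURSUIT]{SHARP CRITERIA FOR CAPTURE AND ESCAPE IN SIMPLE PURSUIT ON DOMAINS OF NONPOSITIVE CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simple pursuit on a complete \catzero\ space always succeeds if and only if the space is Gromov hyperbolic and contains no geodesic ray. We also determine, in every such space, how slowly a winning evader can leave home. If $\limsup f(t)/t<1$, escape within radius $f(t)$ is possible exactly when $\int^\infty dt/(1+A(f(t)))$ converges, where $A(R)$ is a metric substitute for the area of the ball of radius $R$. This replaces the $\Omega(t^{1/2})$ bound of Alexander, Bishop and Ghrist by a necessary and sufficient condition. The same invariant gives the worst-case capture time on bounded domains, up to constant factors.
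\end{abstract}

\maketitle

\section{Introduction}

In \emph{simple pursuit}, a pursuer always moves straight toward an evader who has the same top speed. We answer three questions about this game on an arbitrary complete \catzero\ space $X$, in both discrete and continuous time.
\begin{enumerate}
\item \emph{On which domains does the pursuer always win?} Exactly on those that are Gromov hyperbolic and contain no geodesic ray (Theorem \ref{thm:capture}).
\item \emph{How slowly can the circumradius of a winning evader grow?} We attach to each bounded convex set a \emph{turning area} $A$, which for plane sets is comparable to ordinary area. Write $A(R)$ for its value on the ball of radius $R$ about a basepoint. For continuous nondecreasing $f$ with $\limsup f(t)/t<1$, the evader can escape within radius $f(t)$ if and only if
\[
\int_0^\infty\frac{dt}{1+A(f(t))}<\infty .
\]
With no restriction on the growth of $f$, we obtain a criterion that is exact up to an arbitrarily small rescaling of time (Theorem \ref{thm:escape}).
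\item \emph{How long can capture take on a bounded domain?} The worst-case time to close in from one fixed distance to another is comparable to $\diam X+A(X)$ (Theorem \ref{thm:time}).
\end{enumerate}

The answers come from estimates on curves whose total curvatures over unit intervals are square-summable. These are proved in Section \ref{sec:tc} and do not refer to the game. The comparison geometry that we need is listed in the appendix; a general reference is \cite{BH}.

\subsection{Motivation}

Alexander, Bishop and Ghrist \cite{ABG} showed that if the evader wins on a \catzero\ domain, then the pursuit curve has total curvature $O(t^{1/2})$, and hence the evader's circumradius is $\Omega(t^{1/2})$ (Theorem 10 and Corollary 11 there). The same estimates bound the capture time on a bounded domain by a multiple of the squared diameter. An explicit bound on capture time was derived along these lines by Bramson, Burdzy and Kendall \cite{BBK}. Such results take the same form on all domains, and the condition $\Omega(t^{1/2})$ is not sufficient on any of them. For instance, we shall see that escape within radius $(t\log t)^{1/2}$ is never possible, and that inside a parabola the critical exponent is $2/3$.

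It is also stated in \cite[Theorem 8]{ABG} that the pursuer always wins if and only if the domain is compact. Ba\v c\'ak \cite{Bac} showed that this fails without local compactness, by giving an unbounded domain on which the pursuer always wins. L\'opez-Acedo, Nicolae and Pi\c{a}tek proved the compactness criterion for a wide class of locally compact spaces \cite{LNP1}, and Kohlenbach, L\'opez-Acedo and Nicolae proved capture, with rates, on bounded spaces having a uniform betweenness property \cite{KLN}.

The result closest to Theorem \ref{thm:capture} is \cite[Theorem 4.3]{LNP2}: on a complete \catzero\ domain that is \emph{assumed} to be Gromov hyperbolic, the pursuer always wins the discrete game if and only if there is no geodesic ray. We complete the classification by showing that the evader can win on every non-hyperbolic domain.

Finally, an escape criterion in terms of the integral of the squared curvature of the pursuit curve was announced by Alexander, Bishop and Ghrist in the abstract \cite{ABG2}, together with lower bounds on capture times. Proposition \ref{prop:energy} below is a criterion of that kind, and its first half is their computation from \cite[Theorem 13]{ABG}. Our contribution is to determine from the geometry of $X$ when curves meeting the criterion exist, and how much room they need.

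\section{Total curvature and turning area}\label{sec:tc}

Throughout, $X$ is a complete \catzero\ space with basepoint $o$, and $B_R$ is the closed ball of radius $R$ about $o$. Curves in this section have unit speed and are defined on $[0,T]$ or $[0,\infty)$.

\subsection{Definitions}

\begin{definition}
Let $Y\subset X$ be closed and convex. The \emph{thickness} of $Y$ at $p\in Y$ is
\[
h_Y(p)=\sup\bigl\{d(p,[xz]\cup[zy]) : x,y,z\in Y,\ p\in[xy]\bigr\}.
\]
Put $\delta(Y)=\sup_p h_Y(p)$. If $Y$ is bounded, its \emph{turning area} is
\[
A(Y)=\sup_{p,q\in Y}\ d(p,q)\min\{h_Y(p),h_Y(q)\}.
\]
We abbreviate $A(B_R)$ to $A(R)$.
\end{definition}

Thus $X$ is Gromov hyperbolic exactly when $\delta(X)<\infty$. All three quantities increase with $Y$, and
\begin{equation}\label{eq:A}
\tfrac14\delta(Y)^2\le A(Y)\le\delta(Y)\diam Y\le\tfrac12(\diam Y)^2 .
\end{equation}
Indeed, suppose $p\in[xy]$ is at distance $r$ from the other two sides. Then $d(p,x),d(p,y)\ge r$, and the point of $[px]$ at distance $r/2$ from $p$ has thickness at least $r/2$.

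\begin{ex}\label{ex:area}
Let $Y$ be a bounded closed convex set in a Hilbert space, and let $S(Y)$ be the supremum of the areas of triangles in $Y$. Then
\[
S(Y)/9\le A(Y)\le 4S(Y).
\]
If $h_Y(p)>r$, some triangle in $Y$ has least altitude at least $r$. One of its vertices is then at distance at least $r/2$ from the line $pq$, which gives the upper bound. Conversely, a triangle with area $S$ and longest side $\ell$ has inradius $\rho\ge 2S/(3\ell)$. The two points halfway from the incenter to the ends of that side are $\ell/2$ apart. They are centers of disks of radius $\rho/2$ in the triangle, so they have thickness at least $\rho/(2\sqrt2)$. This gives the lower bound. In particular, in $\euc^2$ turning area and area agree up to universal factors.
\end{ex}

The \emph{turning} of a polygonal curve at an interior vertex is $\pi$ minus its angle there. The \emph{total curvature} of a curve is the supremum of the total turning of inscribed polygonal curves. For a polygonal curve this equals its own total turning \cite{AB}. Given $\gamma$, let $\tau[a,b]$ be the total curvature of its restriction to the part of $[a,b]$ on which it is defined.

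\begin{definition}
The \emph{energy} of $\gamma$ is
\[
W(\gamma)=\sum_{n\ge0}w_n^2,\qquad\text{where } w_n=\tau[n-1,n+1].
\]
\end{definition}

This is a version of the integral of squared curvature that tolerates corners. We have
\begin{equation}\label{eq:sub}
\tau[a,b]\le\sum_{a-\frac12\le n\le b+\frac12}w_n .
\end{equation}
To see this, take an inscribed polygonal curve with parameter mesh less than $1/2$, and assign each interior vertex to a nearest integer $n$. The vertices assigned to $n$ contribute at most $w_n$.

Let $\sigma$ be polygonal and $z\in X$. Define $\psi^+(t),\psi^-(t)\in[0,\pi]$ by requiring their cosines to be the right and left derivatives of $d(z,\sigma(t))$. By convexity, \emph{these angles do not increase along a side}. At a vertex with turning $\theta$, first variation and the triangle inequality for angles give
\begin{equation}\label{eq:jump}
\psi^+\le\psi^-+\theta .
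\end{equation}
(If the vertex is $z$, then $\psi^+=0$.) Applying this with $z=\gamma(a)$ to polygonal curves inscribed in $\gamma$, we obtain the familiar chord estimate
\begin{equation}\label{eq:chord}
\tau[a,b]\le\theta\le\pi/2\quad\Longrightarrow\quad d(\gamma(a),\gamma(b))\ge(b-a)\cos\theta .
\end{equation}

\subsection{Finite energy and circumradius}

For nondecreasing $f:[0,\infty)\to[0,\infty)$ and $0<\lambda<1$, set
\[
I_\lambda(f)=\int_{\{t\,:\,f(t)\le\lambda t\}}\frac{dt}{1+A(f(t))}.
\]

\begin{theorem}\label{thm:curves}
Let $\gamma:[0,\infty)\to X$ have finite energy.
\begin{enumerate}
\item[(a)] If $f$ is nondecreasing and $d(o,\gamma(t))\le f(t)$ for all large $t$, then $I_\lambda(f)<\infty$ for every $\lambda\in(0,1)$.
\item[(b)] If $X$ is Gromov hyperbolic, then $X$ contains a geodesic ray.
\end{enumerate}
\end{theorem}

Part (b) is essentially contained in \cite{LNP2}. Both parts follow from the next lemma, which is modeled on the local-to-global principle for geodesics in hyperbolic spaces \cite[III.H.1.13]{BH}. Here no hyperbolicity is assumed. Instead we mark the places where the principle can fail, and use $A$ to bound the gaps between them.

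\begin{lemma}\label{lem:cut}
For each $\kappa\in(0,1)$ there are $\eta,C>0$, depending only on $\kappa$, with the following property. Suppose that $w_n\le\eta$ for all $n$, and that $\gamma(t)\in B_{f(t)}$ for all $t$, where $f$ is nondecreasing. Then there is a sequence, possibly finite or empty, of positive integer \emph{cut times} $t_1<t_2<\cdots$ in the domain of $\gamma$, and there are $e_k\ge0$ with $\sum e_k\le CW(\gamma)$, such that:
\begin{enumerate}
\item[(i)] $d(\gamma(a),\gamma(b))\ge\kappa(b-a)$ whenever $(a,b)$ contains no cut time;
\item[(ii)] $t_{k+1}-t_k\le e_kA(f(t_{k+1}))$ for any two consecutive cut times.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/10)$ with $\cos3\eta\cos6\eta\ge\kappa$, and set $\epsilon=(1-\cos\eta)/4$. Let $n_0=0$. For as long as possible, let $n_{j+1}$ be the least integer in the domain of $\gamma$ with
\[
\sum_{n_j<n\le n_{j+1}}w_n\ge\eta .
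\]
Each of these sums is at most $2\eta$. If the process stops at $n_j$, then also $\sum_{n>n_j}w_n\le2\eta$. The domain is thus divided into \emph{blocks} $[n_j,n_{j+1}]$ and perhaps one final interval. By (\ref{eq:sub}), each of these pieces has total curvature at most $3\eta$, and the union of two consecutive pieces has total curvature at most $5\eta$.

Suppose the chord of the block $[n_j,n_{j+1}]$ has length $s$ and midpoint $m$. Call the block \emph{thick} if $B_{f(n_{j+1})}$ has thickness at least $\epsilon s$ at $m$. The cut times are the right endpoints of the thick blocks.

To prove (i), inscribe a polygonal curve with vertices at the parameters $a$, $b$ and all $n_j\in(a,b)$. Its turnings are at most $5\eta$, and its length is at least $(b-a)\cos3\eta$ by (\ref{eq:chord}). Every side other than the first and last is the chord of a block that is not thick. Take $z=\gamma(a)$. We claim that $\psi^-\le\eta$ at the end of each side other than the last.

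On the first side $\psi^\pm=0$. Let $[xy]$ be an intermediate side, with length $s$ and midpoint $m$, and assume the claim for the preceding side. By (\ref{eq:jump}), $\psi^+\le6\eta<\pi/2$ at $x$, so $d(z,\cdot)$ increases along $[xy]$. The points $x,y,z$ lie in the ball used to test this block. Hence $m$ is within $\epsilon s$ of a point of $[xz]\cup[zy]$. If that point were on $[xz]$, we would have
\[
d(z,x)\ge d(z,m)+s/2-2\epsilon s>d(z,m),
\]
which is impossible. So it is on $[zy]$, and $d(z,y)\ge d(z,m)+s/2-2\epsilon s$. By convexity, $\cos\psi^-\ge1-4\epsilon=\cos\eta$ at $y$, proving the claim. Therefore $\psi^\pm\le6\eta$ along the whole polygonal curve, and (i) follows.

For (ii), let $\ell_k$ be the length of the thick block ending at $t_k$, and let $m_k$ be the midpoint of its chord. The Cauchy--Schwarz inequality on each block gives
\[
\sum_k1/\ell_k\le W(\gamma)/\eta^2 .
\]
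Write $A=A(f(t_{k+1}))$. For $i=k,k+1$, the ball $B_{f(t_{k+1})}$ has thickness at least $\epsilon\ell_i/2$ at $m_i$. By the definition of turning area and by (\ref{eq:A}),
\[
d(m_k,m_{k+1})\le\frac{2A}{\epsilon}\Bigl(\frac1{\ell_k}+\frac1{\ell_{k+1}}\Bigr),
\qquad
d(m_i,\gamma(t_i))\le\frac{\ell_i}2\le\frac{8A}{\epsilon^2\ell_i}.
\]
By (i), $\kappa(t_{k+1}-t_k)\le d(\gamma(t_k),\gamma(t_{k+1}))$. So (ii) holds with
\[
e_k=\frac{10}{\kappa\epsilon^2}\Bigl(\frac1{\ell_k}+\frac1{\ell_{k+1}}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
For (a), fix $\kappa\in(\lambda,1)$. Since $w_n\to0$, Lemma \ref{lem:cut} applies to the tail of $\gamma$ starting at some large integer $t_0$. Denote its cut times, in the original parameter, by $t_1<t_2<\cdots$.

Let $t$ be large with $f(t)\le\lambda t$, and let $t_k$ be the last of $t_0,t_1,\dots$ not exceeding $t$. By (i),
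\[
\kappa(t-t_k)\le d(o,\gamma(t_k))+d(o,\gamma(t))\le d(o,\gamma(0))+t_k+\lambda t .
\]
Hence $t_k\ge\nu t$, where $\nu=(\kappa-\lambda)/3$. If there are only finitely many cut times, the domain of integration is therefore bounded and we are done. Otherwise we may assume $t_k\ge2t_1$. Summing (ii) over those $j<k$ with $t_{j+1}>t_k/2$ gives
\[
\frac{\nu t}2\le\frac{t_k}2\le A(f(t))\sum_{j\,:\,\nu t/2\le t_{j+1}\le t}e_j .
\]
Thus, outside a bounded set, the integrand of $I_\lambda(f)$ is at most
\[
\frac2{\nu t}\sum_je_j\,\mathbf 1_{[t_{j+1},\,2t_{j+1}/\nu]}(t).
\]
The integral of this function is $(2/\nu)\log(2/\nu)\sum e_j<\infty$.

For (b), apply the lemma to a tail with $\kappa=1/2$ and $f(t)=d(o,\gamma(0))+t$. By (\ref{eq:A}), $A(f(t))=O(t)$, so (ii) shows that $\sum(t_{k+1}-t_k)/t_{k+1}$ converges. If there were infinitely many cut times, every tail of this series would be at least $1$. So there are finitely many, and by (i) some tail $\gamma|_{[a,\infty)}$ is a quasi-geodesic.

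Put $x=\gamma(a)$. By stability of quasi-geodesics, there is $H$ such that $\gamma(b)$ is within $H$ of $[x\gamma(b')]$ whenever $a<b<b'$. For fixed $s$ and large $b$, convexity shows that the points at distance $s$ from $x$ on $[x\gamma(b)]$ and $[x\gamma(b')]$ are at most $2Hs/d(x,\gamma(b))$ apart. Since $X$ is complete, these segments converge to a ray.
\end{proof}

\subsection{Turning around at thick points}

We now prove a converse. A curve can visit a point of thickness $r$, and then leave for any other destination, at an energy cost of order $1/r$.

\begin{theorem}\label{thm:tour}
There is a universal constant $C_0$ with the following property. Let $Y_1\subset Y_2\subset\cdots$ be a finite or infinite sequence of closed convex sets, and let $p_k\in Y_k$ satisfy $h_{Y_k}(p_k)>r_k\ge192$. Then there is a polygonal curve $\gamma$ with
\[
W(\gamma)\le C_0\sum_k1/r_k
\]
which, for each $k$, is defined and stays in $Y_k$ at least until time $\frac12\sum_{j<k}d(p_j,p_{j+1})$. If the sequence is infinite, $\gamma$ has infinite length.
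\end{theorem}

A triangle witnessing thickness may be very long and may have zero angles. The first step is to replace it by one that can be driven around.

\begin{lemma}\label{lem:triangle}
If $h_Y(p)>r>0$, then $Y$ contains a triangle $\triangle pqq'$ with
\[
d(p,q)=d(p,q')=r/2,\qquad d(q,q')\ge r/16,
\]
and with all three angles at least $\pi/16$.
\end{lemma}

\begin{proof}
Choose $x,y,z\in Y$ with $p\in[xy]$ and $d(p,[xz]\cup[zy])>r$. Since $\angle_p(x,y)=\pi$, we may assume $\angle_p(x,z)\ge\pi/2$. For $u\in[xz]$ let $\Phi(u)=\widetilde\angle_p(x,u)$, a continuous function with values in $[0,\pi]$. By Alexandrov's lemma (\ref{eq:alex}), $\widetilde\angle_p(u,u')\le\Phi(u')-\Phi(u)$ when $u$ precedes $u'$. So we may divide $[xz]$ into eight segments, each subtending a model angle at most $\pi/8$ at $p$. By the triangle inequality for angles, one of them, $[uu']$, has $\angle_p(u,u')\ge\pi/16$.

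Let $\sigma,\sigma'$ be the geodesics from $p$ to $u,u'$. Both are longer than $r$. The function $\varphi(t)=d(\sigma(t),\sigma'(t))$ is convex on $[0,r]$, and
\[
2t\sin(\pi/32)\le\varphi(t)\le2t\sin(\pi/16).
\]
Set $q=\sigma(r/2)$ and $q'=\sigma'(r/2)$, so that $d(q,q')\ge r/16$. The angles $\alpha,\alpha'$ of $\triangle pqq'$ at $q,q'$ are at most $\pi/2$, by comparison with an isosceles triangle. By first variation, $\cos\alpha+\cos\alpha'$ is the left derivative of $\varphi$ at $r/2$. By convexity this is at most $\varphi(r)/(r/2)\le\pi/4$. Both cosines are nonnegative, so each is at most $\pi/4<\cos(\pi/16)$.
\end{proof}

Next we smooth the corners, using the corner-cutting scheme that is classical for plane curves \cite{Cha}.

\begin{lemma}\label{lem:round}
Let $\sigma$ be a polygonal curve with angle at least $\pi/16$ at each interior vertex $x_j$. Suppose both sides at $x_j$ have length at least $4\rho_j$, where $\rho_j\ge1$. Then the subarc within arclength $\rho_j$ of each $x_j$ can be replaced by a polygonal arc in its convex hull, so that the resulting curve $\gamma$ satisfies $W(\gamma)\le128\pi^2\sum1/\rho_j$.
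\end{lemma}

\begin{proof}
Consider a polygonal arc with sides at least $\ell$ and turnings at most $\theta<\pi$. Cut off each corner by joining the two points at distance $\ell/4$ from it on the adjacent sides. The isosceles triangle removed has apex angle at least $\pi-\theta$. By comparison, its base angles are at most $\theta/2$ and its base is at least $(\ell/2)\cos(\theta/2)$. The turning at a new vertex is at most the corresponding base angle. So the new arc has twice as many interior vertices, turnings at most $\theta/2$, and sides at least $(\ell/2)\cos(\theta/2)$. Its endpoints and end directions are unchanged.

Start with the subarc at $x_j$, for which $\ell=\rho_j$ and $\theta=15\pi/16$, and repeat the operation $k$ times, where $\rho_j\le2^k<2\rho_j$. We obtain $2^k$ vertices with turning at most $\pi/2^k$, so the squared turnings sum to at most $\pi^2/\rho_j$. The sides have length at least
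\[
\frac{\rho_j}{2^k}\prod_{i\ge1}\cos\frac{\theta}{2^i}=\frac{\rho_j}{2^k}\cdot\frac{\sin\theta}{\theta}\ge\frac1{32}.
\]
Hence an interval $(n-1,n+1)$ contains at most $64$ vertices of $\gamma$. Each vertex lies in at most two such intervals, and Cauchy--Schwarz gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tour}]
Let $\triangle_k\subset Y_k$ be the triangle given by Lemma \ref{lem:triangle} for $p_k$ and $r_k$. We build a polygonal curve $\sigma$ through $p_1,p_2,\dots$ in order. It will arrive at $p_k$ along a segment of length at least $r_k/16$ contained in a side of $\triangle_k$. Begin with a side of $\triangle_1$ ending at $p_1$.

Suppose $\sigma$ has reached $p_k$. Its direction of arrival orients $\triangle_k$. On each oriented side, mark an \emph{exit} one third of the way along. On a side of $\triangle_{k+1}$ issuing from $p_{k+1}$, consider the four points at distances $ir_{k+1}/16$ from $p_{k+1}$, for $i=1,3,5,7$. The open balls of radius $r_{k+1}/16$ about them are disjoint. So one of these points, $z$, is at distance at least $r_{k+1}/16$ from all three exits.

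Since $\triangle_k$ is a closed curve, it has an oriented side $[vv']$ with $d(z,v')\le d(z,v)$. Let $s$ be its length and $m$ its exit. Then
\[
d(z,v')-d(z,m)\le d(z,v)-d(z,m)\le s/3=\tfrac12d(m,v').
\]
By convexity, the left derivative of $d(z,\cdot)$ along $[vv']$ at $m$ is at most $1/2$. That is, $\angle_m(v,z)\ge\pi/3$.

Continue $\sigma$ around $\triangle_k$ to $m$, and then along $[mz]$. One of the two directions of $\triangle_{k+1}$ at $z$ makes an angle at least $\pi/2$ with $[zm]$. Follow $\triangle_{k+1}$ in that direction until $p_{k+1}$ is reached.

Counting $p_k$ but not $p_{k+1}$, this stage has at most seven vertices. All their angles are at least $\pi/16$, and all sides adjacent to them have length at least $\min\{r_k,r_{k+1}\}/48$. Apply Lemma \ref{lem:round} with $\rho=\min\{r_k,r_{k+1}\}/192$ at these vertices. This gives $\gamma$ and the energy bound.

The part of $\sigma$ up to $p_k$ lies in $Y_k$, and by convexity so do the replacements of its interior corners. The middle half of every side of $\sigma$ survives in $\gamma$. The remaining assertions follow.
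\end{proof}

\section{Simple pursuit on \catzero\ domains}\label{sec:pursuit}

Fix a step size $D>0$; continuous time is treated in Section \ref{sec:cont}. A game consists of a starting point $P_0$ for the pursuer and a sequence of evader positions $E_i$ with $d(E_i,E_{i+1})\le D$. Put $L_i=d(P_i,E_i)$. If $L_i\le D$ the game stops. Otherwise $P_{i+1}$ is the point of $[P_iE_i]$ at distance $D$ from $P_i$. By the triangle inequality, the separations $L_i$ do not increase. The \emph{evader wins} if the game never stops and $\lim L_i>D$, and otherwise the pursuer wins. This is the convention of \cite{LNP1,LNP2}, and the one used in the proofs in \cite{ABG}.

Geodesic interpolation gives curves $P(t)$ and $E(t)$ with $P(iD)=P_i$ and $E(iD)=E_i$. The pursuit curve $P$ has unit speed, and
\begin{equation}\label{eq:hull}
P(t)\text{ lies in the closed convex hull of }\{P(0)\}\cup E([0,t]).
\end{equation}

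\begin{prop}\label{prop:energy}
\hfill
\begin{enumerate}
\item[(a)] Let $T\le\infty$ be a multiple of $D$ or infinite. If the separation is at least $D+g$, where $g>0$, at every step up to time $T$, then
\[
W(P|_{[0,T]})\le10(2+D)L_0/g^2 .
\]
\item[(b)] For each $\ell>0$ there is $C(\ell)$ with the following property. Let $D<\ell$, and let $\gamma$ be a unit-speed curve with $C(\ell)W(\gamma)<\min\{1,\ell-D\}$. If $P_0=\gamma(0)$ and $E_i=\gamma(\ell+iD)$, then for as long as $E_i$ is defined,
\[
\ell-C(\ell)W(\gamma)\le L_i\le\ell .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\Delta_i=L_i-L_{i+1}$ and $\alpha_i=\widetilde\angle_{P_{i+1}}(E_i,E_{i+1})$. The turning of $P$ at $P_{i+1}$ is at most $\alpha_i$. The law of cosines gives
\[
D^2\ge(D-\Delta_i)^2+4(L_i-D)L_{i+1}\sin^2(\alpha_i/2).
\]
Since $\sin(\alpha_i/2)\ge\alpha_i/\pi$, it follows that $\alpha_i^2\le5D\Delta_i/g^2$. An interval $(n-1,n+1)$ contains at most $2/D+1$ vertices, and each vertex lies in at most two such intervals. Now apply Cauchy--Schwarz and $\sum\Delta_i\le L_0$.

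(b) Define
\[
u_n=\tau[n,n+1+2\ell],\qquad v_n=\sum_{k=0}^nu_k\,e^{-(n-k-1)/(\pi\ell)}\ge u_n .
\]
By (\ref{eq:sub}) and Young's convolution inequality, we can choose $C(\ell)$, independently of $D$ and $\gamma$, so that
\[
(1+2\ell)\sum v_n^2\le C(\ell)W(\gamma).
\]
In particular $v_n<1$. Write $n(i)=\lfloor iD\rfloor$ and $s_i=d(E_i,E_{i+1})$. By (\ref{eq:chord}),
\[
\ell(1-v_0^2)\le L_0\le\ell,\qquad s_i\ge D\cos v_{n(i)}\ge D/2 .
\]
Let $\theta_j$ be the turning at $E_j$ of the inscribed polygonal curve $P_0E_0E_1\cdots$. The $\theta_j$ with $n(j)=k$ sum to at most $u_k$. Set $\psi_i=\pi-\angle_{E_i}(P_i,E_{i+1})$. We show inductively that $L_i>D$ and
\begin{equation}\label{eq:psi}
\psi_i\le\sum_{j\le i}\theta_j\,e^{-(i-j)D/(\pi\ell)}\le v_{n(i)} .
\end{equation}
The second inequality always holds, because $(i-j)D\ge n(i)-n(j)-1$. For $i=0$ we have $L_0>D$ and $\psi_0=\theta_0$.

Assume the assertions up to $i$. In the model triangle for $\triangle P_{i+1}E_iE_{i+1}$, let $\widetilde\psi$ be the exterior angle at $E_i$, so that $\widetilde\psi\le\psi_i<1$. Then
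\[
L_{i+1}\ge L_i-D+s_i\cos\widetilde\psi\ge L_i-Dv_{n(i)}^2 .
\]
At most $1/D+1$ indices have a given value of $n(i)$. Summing over the steps so far,
\[
L_{i+1}\ge\ell-\ell v_0^2-(1+D)\sum v_n^2\ge\ell-C(\ell)W(\gamma)>D .
\]
By the law of sines, the model angle at $P_{i+1}$ is at least $s_i\sin\widetilde\psi/L_{i+1}\ge D\widetilde\psi/(\pi\ell)$. So the model angle at $E_{i+1}$ is at most $(1-D/(\pi\ell))\widetilde\psi$. If $E_{i+2}$ is defined, the triangle inequality for angles at $E_{i+1}$ now gives
\[
\psi_{i+1}\le e^{-D/(\pi\ell)}\psi_i+\theta_{i+1},
\]
which completes the induction.
\end{proof}

Tails of a finite-energy curve have arbitrarily small energy. Taking $\ell=D+1$ in (b), we obtain:

\begin{cor}\label{cor:energy}
If the evader wins, then the pursuit curve has finite energy. Conversely, if $\gamma:[0,\infty)\to X$ has finite energy, then there are a constant $b$ and a game won by the evader in which $E(t)$ lies in the convex hull of $\gamma([0,t+b])$ for all $t$.
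\end{cor}

\begin{theorem}\label{thm:capture}
The pursuer wins every game of simple pursuit on a complete \catzero\ space $X$ if and only if $X$ is Gromov hyperbolic and contains no geodesic ray.
\end{theorem}

\begin{proof}
If $X$ is hyperbolic and the evader wins some game, then $X$ contains a ray, by Corollary \ref{cor:energy} and Theorem \ref{thm:curves}(b).

Conversely, a ray has energy zero. If $X$ is not hyperbolic, choose $p_k$ with $h_X(p_k)>192\cdot2^k$. Theorem \ref{thm:tour}, with all $Y_k=X$, then gives a curve of infinite length and finite energy. In either case the evader wins some game, by Corollary \ref{cor:energy}.
\end{proof}

\begin{remark}
On hyperbolic domains, the success of the pursuer is equivalent to the fixed point property for nonexpansive maps \cite[Theorem 4.3]{LNP2}. By Theorem \ref{thm:capture}, success of the pursuer therefore implies that property on every complete \catzero\ domain.

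The converse fails. Glue closed Euclidean disks of radii $1,2,3,\dots$ at their centers, and call the common center $o$. This space is not hyperbolic, so the evader can win. Given a continuous self-map $F$, choose a disk containing $F(o)$, and let $\Pi$ be the retraction collapsing the other disks to $o$. By Brouwer's theorem, $\Pi F$ fixes a point $x$ of the chosen disk. If $F(x)$ were outside that disk, then $x=o$, contrary to the choice of disk. Hence $F(x)=x$.
\end{remark}

\section{Escape}

Say that the evader can \emph{escape within $f$} if there is a game, won by the evader, in which $d(o,E(t))\le f(t)$ for all large $t$.

\begin{theorem}\label{thm:escape}
Let $X$ be a complete \catzero\ space, and let $f:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing.
\begin{enumerate}
\item[(a)] If the evader can escape within $f$, then $I_\lambda(f)<\infty$ for every $\lambda\in(0,1)$.
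\item[(b)] Suppose that escape is possible at all, that is, $X$ contains a ray or is not hyperbolic. Then the evader can escape within $t\mapsto f(\Lambda t)$ for every $\Lambda>1$ if and only if $I_\lambda(f)<\infty$ for every $\lambda\in(0,1)$.
\item[(c)] If $\limsup_{t\to\infty}f(t)/t<1$, then the evader can escape within $f$ if and only if
\begin{equation}\label{eq:test}
\int_0^\infty\frac{dt}{1+A(f(t))}<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{ex}
On a closed convex plane domain, $A(R)$ may be replaced in (\ref{eq:test}) by the area of $B_R$, by Example \ref{ex:area}. Take $X=\{x\ge0,\ |y|\le x^\beta\}$ with $0<\beta\le1$. Then $A(R)$ is comparable to $R^{1+\beta}$ for large $R$. So the evader can escape within $\bigl(t(\log t)^a\bigr)^{1/(1+\beta)}$ if and only if $a>1$. Every critical exponent in $[\frac12,1)$ thus occurs.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
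(a) The pursuit curve has finite energy. By Theorem \ref{thm:curves}(a) applied to constant functions, it is unbounded, and so $E$ and $f$ are unbounded. Hence for large $t$ the ball $B_{f(t)}$ contains $P(0)$ and $E([0,t])$. By (\ref{eq:hull}) it contains $P(t)$, and Theorem \ref{thm:curves}(a) applies.

(b) If the evader can escape within $f(\Lambda t)$, then (a) and a change of variable give $I_\lambda(f)<\infty$ for $\lambda<1/\Lambda$. This proves necessity.

For sufficiency, write $\Lambda=\mu^3$ and consider the closed set
\[
Z=\{t: f(\Lambda t)\le\mu t\}.
\]
For large $t\notin Z$, every evader satisfies $d(o,E(t))\le d(o,E(0))+t\le f(\Lambda t)$. So only times in $Z$ matter, and we may assume $Z$ is unbounded.

Let $K$ be the set of $k\ge0$ for which $Z$ meets $[2^k,2^{k+1}]$, and let $T_k$ be the least point of this intersection. The radii $R_k=f(\Lambda T_k)$ are nondecreasing, and $R_k\le\mu2^{k+1}$. For $s\in[\mu^2T_k,\mu^3T_k]$ we have
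\[
f(s)\le R_k\le\mu T_k\le s/\mu .
\]
These intervals therefore lie in the domain of integration of $I_{1/\mu}(f)$. They have bounded overlap, so
\begin{equation}\label{eq:sum}
\sum_{k\in K}\frac{2^k}{1+A(R_k)}<\infty .
\end{equation}
In particular $A(R_k)/2^k\to\infty$ along $K$.

For large $k\in K$, choose two points of $B_{R_k}$, at distance $d_k$ from each other, at both of which $B_{R_k}$ has thickness greater than $r_k$, with $r_kd_k\ge A(R_k)/2$. Since $d_k\le\mu2^{k+2}$, we have $r_k\to\infty$. Discard finitely many $k$ so that $r_k\ge192$. List the two points alternately, using $N_k=\lceil2^{k+3}/d_k\rceil+1$ terms. Then
\[
\frac{N_k}{r_k}\le\frac{2^{k+3}+2d_k}{r_kd_k}\le\frac{16(1+\mu)2^k}{A(R_k)} .
\]
Concatenate these lists and apply Theorem \ref{thm:tour}, using the set $B_{R_k}$ for each term of the $k$th list. By (\ref{eq:sum}), we obtain a curve $\gamma$ of infinite length and finite energy, with $\gamma([0,2^{k+2}])\subset B_{R_k}$ for all large $k\in K$.

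Take the winning evader and the constant $b$ given by Corollary \ref{cor:energy}. If $k$ is large and $t\in Z\cap[2^k,2^{k+1}]$, then $t+b\le2^{k+2}$ and $T_k\le t$. Hence $d(o,E(t))\le R_k\le f(\Lambda t)$, as required.

(c) Necessity follows from (a), since $f(t)\le\lambda t$ for some $\lambda<1$ and all large $t$. Conversely, assume (\ref{eq:test}). Then $X$ is not hyperbolic, since otherwise $A(f(t))=O(t)$ by (\ref{eq:A}). The function $t\mapsto f(t/2)$ also satisfies (\ref{eq:test}). Apply (b) to it with $\Lambda=2$.
\end{proof}

Discarding all information about the domain, we get the optimal form of \cite[Corollary 11]{ABG}.

\begin{cor}\label{cor:universal}
On any complete \catzero\ domain, the circumradius $c(t)=\max_{s\le t}d(E(0),E(s))$ of a winning evader satisfies
\[
\int_0^\infty\frac{dt}{1+c(t)^2}<\infty .
\]
In particular $c(t)/\sqrt t\to\infty$. Conversely, in $\euc^2$ the evader can escape within any continuous nondecreasing $f\ge0$ with $\int_0^\infty dt/(1+f(t)^2)<\infty$.
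\end{cor}

\begin{proof}
Take $o=E(0)$. The integral over $\{c(t)>t/2\}$ clearly converges. The rest converges by Theorem \ref{thm:escape}(a), because $A(R)\le2R^2$. Moreover $t/(1+c(t)^2)$ is at most twice the integral over $[t/2,t]$, so it tends to $0$. In $\euc^2$, $A(R)$ is a positive multiple of $R^2$, and we apply Theorem \ref{thm:escape}(c) to $\min\{f(t),t/2\}$.
\end{proof}

\begin{ex}
Neither the strict inequality in Theorem \ref{thm:escape}(c) nor the factor $\Lambda$ in (b) can be dropped. On the half-line $A\equiv0$, so (\ref{eq:test}) always fails, yet the evader can escape within $t$ plus a constant. On the other hand, every turning there is $0$ or $\pi$, so a curve of finite energy is eventually a ray. Hence escape within $f(t)=t-\log(1+t)$ is impossible, although every $I_\lambda(f)$ is finite. We do not determine, for general domains, which corrections of order $o(t)$ to full speed are possible.
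\end{ex}

\section{Bounded domains}

Fix $\ell_0>\ell_1>D$. Let $\mathcal T(X)$ be the supremum of the times, at steps of a game on $X$ with initial separation at most $\ell_0$, at which the separation is still at least $\ell_1$.

\begin{theorem}\label{thm:time}
There is $C=C(D,\ell_0,\ell_1)$ such that every complete \catzero\ space with $4\ell_0\le\diam X<\infty$ satisfies
\[
C^{-1}\bigl(\diam X+A(X)\bigr)\le\mathcal T(X)\le C\bigl(\diam X+A(X)\bigr).
\]
\end{theorem}

For convex plane domains, the worst-case time is therefore comparable to diameter plus area.

\begin{proof}
Suppose the separation is at least $\ell_1$ at time $T$. By Proposition \ref{prop:energy}(a), the energy $W$ of $P|_{[0,T]}$ is bounded in terms of $D,\ell_0,\ell_1$. Let $\eta$ and $C'$ be the constants of Lemma \ref{lem:cut} for $\kappa=1/2$. Delete from $[0,T]$ the intervals $(n-1,n+1)$ with $w_n>\eta$, of which there are at most $W/\eta^2$. At most $1+W/\eta^2$ intervals remain, each starting at an integer. The lemma applies to each of them, with $f\equiv\diam X$.

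In each remaining interval, the parts before the first cut time and after the last have length at most $2\diam X$, by (i). The same holds for the whole interval if it has no cut time. The part between the first and last cut times has length at most $C'WA(X)$, by (ii). This proves the upper bound.

For the lower bound, fix $\omega>0$ with $C(\ell_0)\omega<\min\{1,\ell_0-\ell_1\}$. By Proposition \ref{prop:energy}(b), any curve of length $s$ and energy at most $\omega$ shows that $\mathcal T(X)\ge s-2\ell_0$. Using geodesics, we get
\[
\mathcal T(X)\ge\tfrac12\diam X\ge2\ell_0 .
\]
If $A(X)>0$, choose $p,q$ of thickness greater than $r$ with $r\,d(p,q)\ge A(X)/2$. Put $N=\lfloor\omega r/C_0\rfloor$. If $r<192$ or $N<2$, then $A(X)\le2r\diam X$ with $r$ bounded, and we are done. Otherwise apply Theorem \ref{thm:tour} to $N$ points alternating between $p$ and $q$. The resulting curve has energy at most $\omega$ and length at least
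\[
\frac{N-1}2\,d(p,q)\ge\frac{\omega r}{6C_0}\,d(p,q)\ge\frac{\omega A(X)}{12C_0}.
\]
Thus $2\mathcal T(X)\ge\mathcal T(X)+2\ell_0\ge\omega A(X)/(12C_0)$.
\end{proof}

\section{Continuous-time pursuit}\label{sec:cont}

In the continuous game, $E(t)$ is a $1$-Lipschitz curve, and $P(t)$ has unit speed with right velocity directed along $[P(t)E(t)]$. The separation $L(t)$ does not increase, and the evader wins if its limit is positive. We regard this as the case $D=0$, and use two known results.
\begin{enumerate}
\item Before capture, the continuous pursuit curve exists and is unique. It is the uniform limit, on compact time intervals, of the discrete pursuit curves with $P_0=P(0)$, $E_i=E(iD)$ and $D=2^{-j}\to0$ (Jun \cite{Jun}; see \cite[Theorem 20]{ABG}).
\item If polygonal curves converge uniformly, the total curvature of the limit is at most the lower limit of their total curvatures (\cite{KM}; see \cite[Theorem 18]{ABG}).
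\end{enumerate}

\begin{theorem}
Theorems \ref{thm:capture}, \ref{thm:escape} and \ref{thm:time} and Corollary \ref{cor:universal} hold for continuous simple pursuit.
\end{theorem}

\begin{proof}
Apart from monotonicity of the separation, their proofs use the rules of the game only through (\ref{eq:hull}) and Proposition \ref{prop:energy}. We check these for $D=0$. Property (\ref{eq:hull}) passes to the limit in (1).

Suppose $L(t)\ge g>0$ on a compact interval $[0,T]$, and let $0<g'<g$. By (1), for small $D$ the discrete separations are at least $D+g'$ up to the first step at or after $T$. Proposition \ref{prop:energy}(a), together with (2) applied to each $w_n$, gives $W(P|_{[0,T]})\le20L(0)/g'^2$. Now let $g'\to g$, and if necessary $T\to\infty$.

Finally, suppose $C(\ell)W(\gamma)<\min\{1,\ell\}$, and put $P(0)=\gamma(0)$ and $E(t)=\gamma(\ell+t)$. Since $C(\ell)$ does not depend on $D$, Proposition \ref{prop:energy}(b) applies for all small $D$. By (1), $\ell-C(\ell)W(\gamma)\le L(t)\le\ell$ for as long as $E(t)$ is defined.
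\end{proof}

\appendix
\section{Background}

We collect the standard facts used above; see \cite{BH} and the appendix of \cite{ABG}.

A geodesic space is \catzero\ if distances between points of any geodesic triangle are at most the corresponding distances in the Euclidean \emph{model triangle} with the same sidelengths. The geodesic $[xy]$ between two points is then unique. The distance between two points moving along geodesics at constant speeds is a convex function of time. In particular, balls are convex.

The \emph{model angle} $\widetilde\angle_p(x,y)$ is the angle at the vertex corresponding to $p$ in the model triangle for $\triangle pxy$. It does not increase as $x$ and $y$ slide toward $p$, and its limit is the \emph{angle} $\angle_p(x,y)$. Angles at $p$ satisfy the triangle inequality. If $p\notin[xu']$ and $u\in[xu']$, then \emph{Alexandrov's lemma} \cite[I.2.16]{BH} gives
\begin{equation}\label{eq:alex}
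\widetilde\angle_p(x,u)+\widetilde\angle_p(u,u')\le\widetilde\angle_p(x,u').
\end{equation}

The \emph{first variation formula} concerns two unit-speed geodesics that leave distinct points $q,q'$, making angles $\alpha,\alpha'$ with the segment between them. The distance between the moving points has right derivative $-\cos\alpha-\cos\alpha'$. If $q'$ is held fixed, the derivative is $-\cos\alpha$.

Finally, \emph{stability of quasi-geodesics} \cite[III.H.1.7]{BH} is used in the following form. Suppose $\delta(X)<\infty$, and a unit-speed curve satisfies $d(\gamma(s),\gamma(t))\ge|s-t|/2$ for all $s,t$. Then each subarc is within Hausdorff distance $H$ of its chord, where $H$ depends only on $\delta(X)$.

\end{document}
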